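\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, times}
\usepackage{hyperref}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{assump}[thm]{Assumptions}
\newtheorem{q}[thm]{Question}

\title{Periodic leaves of contact foliations in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $q$-contact structure on a closed manifold of dimension $2n+q$ determines a locally free action of $\R^{q}$. The weak generalised Weinstein conjecture predicts that this action is never free. We prove the conjecture for $n=1$ and every $q$. In fact there are always at least two orbits with non-trivial isotropy, and if these orbits are compact and finite in number then there are exactly two.

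The same conclusion holds for every stable foliation of codimension two whose transverse area form is exact. Without exactness, we show that a stable foliation of codimension two with simply connected leaves can exist only on a homotopy torus or on a $\T^{2}$ bundle over a torus.
\end{abstract}
\maketitle

\section{Introduction}\label{Sec:Intro}

This paper concerns a higher-rank analogue of Reeb flows. Let $M$ be a manifold of dimension $2n+q$ with $n,q\geq 1$. A \emph{$q$-contact structure} on $M$ consists of pointwise independent $1$-forms $\lambda_{1},\dots,\lambda_{q}$ such that the $d\lambda_{j}$ are all non-degenerate on $\xi=\bigcap\ker\lambda_{j}$ and all have the same kernel, of rank $q$. The structure is \emph{uniform} if $d\lambda_{1}=\dots=d\lambda_{q}$. Its \emph{Reeb vector fields} $R_{1},\dots,R_{q}$ are defined by
\begin{equation*}
\lambda_{j}(R_{i})=\delta_{i,j},\qquad d\lambda_{j}(R_{i},\ast)=0.
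\end{equation*}
They commute, and so generate a locally free action of $\R^{q}$ when $M$ is closed. The orbits are the leaves of the \emph{contact foliation} $\F$, which has codimension $2n$. We call a leaf \emph{periodic} if it has non-trivial isotropy, or equivalently if it is not simply connected. For $q=1$ the periodic leaves are the closed Reeb orbits of a contact form.

Finamore \cite{Fi24} proposed two extensions of the Weinstein conjecture to closed $q$-contact manifolds. The \emph{strong generalised Weinstein conjecture} asks for a compact leaf, and the \emph{weak generalised Weinstein conjecture} asks for a periodic one. He has recently disproved the strong conjecture for all $n\geq 1$ and $q\geq 2$ \cite{Fi26}, leaving the weak one open. As summarized in \cite{Fi26}, the weak conjecture is known for Anosov and for quasiconformal actions, for uniform overtwisted structures, and in the presence of a compatible torus action.

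\subsection{The weak conjecture in codimension two}

For $n=q=1$ the conjecture is Taubes' theorem \cite{Ta07}. Our first result establishes it for $n=1$ in every rank.

\begin{thm}\label{Thm:Main}
Let $M$ be a closed, connected $q$-contact manifold of dimension $q+2$.
\be
\item The contact foliation has at least two periodic leaves.
\item If there are finitely many periodic leaves and all of them are compact, then there are exactly two.
\ee
\end{thm}

For $q=1$ this is the ``two or infinitely many'' theorem for Reeb flows, which we use as an input (Theorem \ref{Thm:ReebSummary}). The new content is the range $q\geq 2$.

When the structure is uniform, the closed forms $\lambda_{j}-\lambda_{1}$ yield a fibration of $M$ over $\T^{q-1}$ \cite{Fi24}, and Taubes' theorem applied to a fiber gives one periodic leaf. In general the ratios $d\lambda_{j}/d\lambda_{1}$ are non-constant and no such fibration is available. Example \ref{Ex:NonUniform} is a $2$-contact $4$-manifold on which every closed $1$-form vanishes on $T\F$ at some point.

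\subsection{Stable foliations}

Our arguments apply in a larger class. Let $M$ have dimension $q+2$ and let $\omega$ be a closed $2$-form of constant rank two. Its kernel is tangent to a foliation $\F$ of dimension $q$. Following Bolle \cite{Bo98} and Ginzburg \cite{Gi07}, we call $\omega$ \emph{stable} if there are $1$-forms $\lambda=(\lambda_{1},\dots,\lambda_{q})$ satisfying
\begin{equation}\label{Eq:Stable}
\lambda_{1}\wedge\dots\wedge\lambda_{q}\wedge\omega\neq 0,\qquad T\F\subset\ker d\lambda_{j}
\end{equation}
everywhere. We then call $\lambda$ a \emph{stabilization}. A $q$-contact structure with $n=1$ is a stabilization of the exact form $\omega=d\lambda_{1}$, so Theorem \ref{Thm:Main} is a special case of the following.

\begin{thm}\label{Thm:Exact}
Let $\omega$ be a stable, exact $2$-form of rank two on a closed, connected $(q+2)$-manifold. Then both conclusions of Theorem \ref{Thm:Main} hold for $\F$.
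\end{thm}

Irrational linear foliations of tori show that exactness cannot be omitted. However, the exceptions are topologically very restricted.

\begin{thm}\label{Thm:Aperiodic}
Let $\omega$ be a stable $2$-form of rank two on a closed, connected $(q+2)$-manifold $M$. If $\F$ has no periodic leaf, then $M$ is either homotopy equivalent to $\T^{q+2}$ or is a $\T^{2}$ bundle over $\T^{q}$.
\end{thm}

For $q=1$ the pair $(\omega,\lambda)$ is a stable Hamiltonian structure. In that case Hutchings and Taubes \cite{HT09} and Rechtman \cite{Re10} proved that there is a closed orbit unless $M$ is a torus bundle over the circle, and Cardona and Rechtman \cite{CR25} sharpened the result. Some hypothesis beyond preservation of volume is needed, by the recent aperiodic volume-preserving flows on $S^{3}$ of \cite{GMPR26}.

We take two ideas from the case $q=1$. Cutting along regular levels of $d\lambda/\omega$ and filling with solid tori is due to \cite{HT09}. Making $d\lambda/\omega$ locally constant away from integrable regions is due to Cieliebak and Volkov \cite{CV15}. In higher rank, we slice each of the resulting pieces by a dense family of contact $3$-manifolds. The relations between periods and rotation numbers proved in \cite{CGHHL23}, applied to all of these slices together, then determine how cohomology classes change from one side of the piece to the other.

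We do not settle the weak conjecture for $n\geq 2$. In that range it contains open cases of the classical Weinstein conjecture, for every $q$. Indeed, if a contact form $\alpha$ on a closed manifold $Y$ has no closed Reeb orbit, then the forms $\lambda_{i}=\alpha_{i}+\sum_{j}\alpha_{j}$ on $Y^{q}$, with $\alpha_{j}$ pulled back from the $j$th factor, define a free action. We also leave the following refinement open.

\begin{q}
Can the compactness hypothesis be removed from the second part of Theorem \ref{Thm:Main}?
\end{q}

\subsection{Outline of this paper}

Section \ref{Sec:Prereqs} fixes notation and states the results that we quote. In Section \ref{Sec:Model} we decompose $M$ into pieces called tubes and plateaus. In Section \ref{Sec:Slices} we associate closed contact $3$-manifolds to a plateau and identify their closed Reeb orbits. Section \ref{Sec:Transport} follows cohomology classes across plateaus. The theorems above are proved in Section \ref{Sec:Applications}, which ends with applications and examples.

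\section{Prerequisites}\label{Sec:Prereqs}

\subsection{General notation}

All objects are $C^{\infty}$ and $\T^{k}=\R^{k}/\Z^{k}$. Homology has integer coefficients and cohomology has real coefficients unless indicated otherwise. We regard a class in $H^{1}$ as a homomorphism $H_{1}\rightarrow\R$. Throughout, $M$ is a closed, connected $(q+2)$-manifold and $\omega$ is a stable $2$-form of rank two. A \emph{first integral} is a function which is constant on the leaves of $\F$.

\subsection{Stabilizations}\label{Sec:Stabilizations}

Let $\lambda$ be a stabilization. It restricts to a coframe of $T\F$, whose dual frame we denote by $R_{1},\dots,R_{q}$. The form $\omega$ is non-degenerate on the plane field $\xi=\bigcap\ker\lambda_{j}$.

Since $\F$ has codimension two, a $2$-form whose kernel contains $T\F$ can be written $h\omega$ for a function $h$. This form is closed exactly when $h$ is a first integral. In particular
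\begin{equation*}
d\lambda_{j}=f_{j}\omega
\end{equation*}
for first integrals $f_{j}$. By Cartan's formula the flow of each $R_{i}$ preserves $\omega$ and all of the $\lambda_{j}$, so the $R_{i}$ commute. Each leaf is therefore a quotient of $\R^{q}$ by a discrete subgroup, and compact leaves are $q$-tori. The foliation, and hence the set of periodic leaves, does not depend on the choice of $\lambda$.

\subsection{Reeb flows with finitely many closed orbits}

A closed Reeb orbit in dimension three is \emph{irrationally elliptic} if its linearized return map is conjugate to an irrational rotation. We orient a contact $3$-manifold by $\alpha\wedge d\alpha$. In a rational homology sphere, the \emph{Seifert rotation number} of a simple closed orbit $\gamma$ is the rotation number of the linearized flow with respect to the rational Seifert framing. In other words, it is the average amount by which a trajectory of the linearized flow links $\gamma$ during one period. We count $S^{3}$ as a lens space, but not $S^{1}\times S^{2}$.

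\begin{thm}\label{Thm:ReebSummary}
Let $\alpha$ be a contact form with finitely many simple closed Reeb orbits on a closed, connected $3$-manifold $Y$.
\be
\item If all of the orbits are irrationally elliptic, then there are exactly two \cite{Ta07, HT09}.
\item There are exactly two in any case \cite{TI26}.
\item Suppose that there are exactly two orbits $\gamma_{1},\gamma_{2}$, with periods $\tau_{1},\tau_{2}$. Then $Y$ is a lens space, and the orbits are irrationally elliptic and are the cores of a genus one Heegaard splitting. Writing $p=|\pi_{1}(Y)|$, their linking number and Seifert rotation numbers are
\begin{equation*}
\lk(\gamma_{1},\gamma_{2})=\frac{1}{p},\qquad \phi_{1}=\frac{\tau_{1}}{p\tau_{2}},\qquad \phi_{2}=\frac{\tau_{2}}{p\tau_{1}}.
\end{equation*}
In particular $\tau_{1}\neq\tau_{2}$ \cite{CGHHL23}.
\ee
\end{thm}

The second item is a recent preprint. We use it only when compact leaves are present. The existence of one periodic leaf in Theorems \ref{Thm:Main} and \ref{Thm:Exact}, and all of Theorem \ref{Thm:Aperiodic}, require only the first and third items.

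\subsection{Surface diffeomorphisms without periodic points}

\begin{thm}\label{Thm:Surfaces}
Let $h$ be a diffeomorphism of a compact surface $S$ with no periodic point.
\be
\item The Euler characteristic of $S$ is zero \cite{Fu53}.
\item Suppose that $S$ is an annulus and that $h$ preserves an area form and each boundary circle. Then a lift of $h$ to the universal cover has the same translation number on both boundary lines. This is the Poincar\'e-Birkhoff theorem; see \cite{Fr88}.
\ee
\end{thm}

\section{Model geometry: tubes and plateaus}\label{Sec:Model}

\begin{assump}\label{Assump:Finite}
In Sections \ref{Sec:Model} through \ref{Sec:Transport} we assume that $\F$ has finitely many periodic leaves, possibly none, and that all of them are compact.
\end{assump}

\subsection{Regular levels of first integrals}

Let $g$ be a first integral, let $J$ be an open interval of regular values, and let $C$ be a component of $g^{-1}(J)$. Then $g:C\rightarrow J$ is a trivial bundle with closed, connected fibers $T_{s}$. We use the trivialization to identify their cohomology groups.

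As $T\F$ has codimension one in $TT_{s}$, the restriction of $\omega$ to $T_{s}$ is zero. For a vector field $Z$ on $C$ with $dg(Z)=1$, the $1$-form
\begin{equation*}
\eta_{s}=\omega(Z,\ast)|_{T_{s}}
\end{equation*}
is therefore independent of $Z$. Its kernel is $T\F$.

\begin{lemma}\label{Lemma:Tori}
Each $T_{s}$ is a $(q+1)$-torus, and the following hold.
\be
\item For any stabilization $\lambda$, the forms $\lambda_{1}|_{T_{s}},\dots,\lambda_{q}|_{T_{s}},\eta_{s}$ are closed and their classes are a basis of $H^{1}(T_{s})$.
\item The homomorphism $[\eta_{s}]:H_{1}(T_{s})\rightarrow\R$ is injective. The leaves in $T_{s}$ are simply connected and dense in $T_{s}$.
\item The classes $[\eta_{s}]$ for $s\in J$ are positive multiples of one another.
\item If $\nu$ is a $1$-form with $d\nu=h\omega$ near $T_{s}$, then $h$ takes a constant value $h(s)$ on $T_{s}$ and
\begin{equation*}
\frac{d}{ds}[\nu|_{T_{s}}]=h(s)[\eta_{s}].
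\end{equation*}
\ee
\end{lemma}

\begin{proof}
Let $X$ be the section of $\xi$ with $\omega(X,\ast)=dg$. It is tangent to $T_{s}$ and has no zeros there. It commutes with the $R_{i}$, whose flows preserve $\xi$, $\omega$, and $g$. Thus $R_{1},\dots,R_{q},X$ generate a transitive, locally free action of $\R^{q+1}$, identifying $T_{s}$ with the quotient of $\R^{q+1}$ by a lattice. The forms $\lambda_{1},\dots,\lambda_{q},-\eta_{s}$ are the dual translation-invariant coframe. This proves (1).

The restriction of $\F$ to $T_{s}$ is a linear foliation, and each of its uncountably many leaves has fundamental group $\ker[\eta_{s}]$. This kernel is zero by Assumptions \ref{Assump:Finite}. Since $q+1\geq 2$, the periods of $\eta_{s}$ are then dense in $\R$, and so the leaves are dense. This proves (2).

By (2) and continuity, the sign of $[\eta_{s}](v)$ is independent of $s$ for each non-zero $v\in H_{1}(T_{s})$. Two linear functionals which have the same sign on every lattice vector are positively proportional, giving (3).

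In (4) the function $h$ is constant on leaves, hence on $T_{s}$. The flow of $Z$ carries fibers to fibers, and $L_{Z}\nu=h\,\omega(Z,\ast)+d(\nu(Z))$. The formula follows.
\end{proof}

So a coorientation of such a torus $T$ determines a ray $\R_{>0}[\eta]\subset H^{1}(T)$, where $\eta=\pm\eta_{s}$ according to whether $g$ increases or decreases in the coorienting direction. We call this ray the \emph{direction} of $T$. Reversing the coorientation reverses the ray. By (2), the line $\R[\eta]$ contains no non-zero integral class.

\subsection{Flattening a stabilization}

Fix a stabilization with $d\lambda_{j}=f_{j}\omega$. A \emph{regular torus} is a component of a regular level of one of these $f_{j}$. Let $U\subset M$ be the union of the regular tori, which is open. A regular torus is the closure of any of its leaves, so two regular tori are equal or disjoint. Each has a product neighborhood fibered by regular tori. Hence the set $B$ of regular tori is a Hausdorff $1$-manifold and $U\rightarrow B$ is a $\T^{q+1}$ bundle.

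We keep $U$ and $B$ fixed while changing the stabilization. For $q=1$ the next lemma is due to \cite{CV15}.

\begin{lemma}\label{Lemma:Flatten}
There is a stabilization $\lambda'$ with $d\lambda'_{j}=f'_{j}\omega$ and $\supp df'_{j}\subset U$ for all $j$.
\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be the vector space of first integrals $h$ with $\supp dh\subset U$. Choose $h_{1},\dots,h_{m}\in\mathcal{A}$ for which the $[h_{i}\omega]$ are a basis of $\{[h\omega]:h\in\mathcal{A}\}\subset H^{2}(M)$.

Fix $j$ and $\epsilon>0$. By Sard's theorem the critical values of $f_{j}$ form a compact null set. Choose a compactly supported function $\chi:\R\rightarrow[0,1]$ which equals $1$ near this set and has integral less than $\epsilon$. Put
\begin{equation*}
\sigma(t)=t-\int_{-\infty}^{t}\chi.
\end{equation*}
Then $\sigma(f_{j})\in\mathcal{A}$ and $|\sigma(f_{j})-f_{j}|<\epsilon$. As $f_{j}\omega$ is exact, the class $[\sigma(f_{j})\omega]$ is $O(\epsilon)$. Subtracting a combination of the $h_{i}$ with $O(\epsilon)$ coefficients, we obtain $f'_{j}\in\mathcal{A}$ such that $(f'_{j}-f_{j})\omega$ is exact and has $C^{0}$ norm $O(\epsilon)$.

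Let $G$ be the Green operator of a Riemannian metric on $M$. The operator $d^{*}G$ sends exact forms to primitives, and it is bounded from $L^{r}$ to $W^{1,r}\subset C^{0}$ for $\dim M<r<\infty$. So $(f'_{j}-f_{j})\omega=d\beta_{j}$ for a smooth form $\beta_{j}$ of $C^{0}$ norm $O(\epsilon)$. When $\epsilon$ is small, the forms $\lambda'_{j}=\lambda_{j}+\beta_{j}$ satisfy Equation \eqref{Eq:Stable}.
\end{proof}

From now on $\lambda$ and $f_{j}$ denote the output of Lemma \ref{Lemma:Flatten}.

\subsection{The decomposition}\label{Sec:Decomposition}

The union of the supports of the $df_{j}$ has compact image in $B$. Choose a compact $1$-dimensional submanifold $B_{0}\subset B$, possibly empty, whose interior contains this image. If $B_{0}$ contains a circle, then the preimage of that circle is open and closed in $M$, so that $M$ is a bundle of regular tori over $S^{1}$. We refer to this as the \emph{bundle case}. Otherwise $B_{0}$ is a finite union of disjoint arcs.

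\begin{defn}
Outside of the bundle case, a \emph{tube} is the preimage of an arc of $B_{0}$. A \emph{plateau} is a component of the closure of the complement of the tubes.
\end{defn}

A plateau $N$ is a compact, connected manifold which is a union of leaves. Each component of $\partial N$ has a collar in $N$ fibered by regular tori. The functions $f_{j}$ are constant on $N$. Every periodic leaf lies in a plateau, away from these collars.

\begin{defn}
A plateau $N$ is \emph{flat} if $f_{1}=\dots=f_{q}=0$ on $N$. It is \emph{of contact type} if it carries a $1$-form $\alpha$ with $d\alpha=\omega$ and closed $1$-forms $\theta_{2},\dots,\theta_{q}$ such that $\alpha,\theta_{2},\dots,\theta_{q}$ restrict to a coframe of $T\F$.
\end{defn}

\begin{lemma}\label{Lemma:Types}
Every plateau is flat or of contact type. If $\omega$ is exact, then every plateau is of contact type.
\end{lemma}

\begin{proof}
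If the constant vector $(f_{1},\dots,f_{q})$ is non-zero, a linear change of the $\lambda_{j}$ on $N$ takes it to $(1,0,\dots,0)$. If it is zero and $\omega=d\beta$, first replace $\lambda_{1}$ on $N$ by $\lambda_{1}+\epsilon\beta$ with $\epsilon>0$ small.
\end{proof}

\section{A leaves-to-orbits correspondence}\label{Sec:Slices}

In this section $N$ is a plateau of contact type, with forms $\alpha$ and $\theta=(\theta_{2},\dots,\theta_{q})$. Our goal is the following count.

\begin{prop}\label{Prop:Count}
Let $b$ be the number of components of $\partial N$ and let $c$ be the number of compact leaves in $N$. Then $b+c=2$. If $b=2$, the inclusion of either boundary torus into $N$ is a homotopy equivalence.
\end{prop}

\subsection{Slices}

We use Tischler's approximation \cite{Ti70}. Say that an $\R^{q-1}$-valued closed form $\theta'$ on $N$ is \emph{admissible} if it has rational periods and $(\alpha,\theta')$ is a coframe of $T\F$. Every rational point of $H^{1}(N)^{q-1}$ close enough to $[\theta]$ has an admissible representative.

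The periods of an admissible $\theta'$ form a discrete subgroup $P\subset\R^{q-1}$, and integration gives a map
\begin{equation*}
\pi:N\rightarrow\R^{q-1}/P.
\end{equation*}
This map is a submersion on every leaf. It is thus open, and hence onto because $N$ is compact. In particular its target is a torus. Both $\pi$ and $\pi|_{\partial N}$ are submersions, so $\pi$ is a fiber bundle. It induces a surjection on fundamental groups, so its fibers are connected. We call a fiber $Y$ a \emph{slice}. It is a compact $3$-manifold with $\partial Y=Y\cap\partial N$. When $q=1$ we have $Y=N$.

The intersection $TY\cap T\F$ is a line field on which $\alpha$ does not vanish, and $TY$ surjects onto $TN/T\F$. So $\alpha|_{Y}$ is a contact form whose Reeb vector field $R$ spans $TY\cap T\F$.

\begin{lemma}\label{Lemma:Orbits}
The simple closed orbits of $R$ are the components of $L\cap Y$, where $L$ runs over the compact leaves in $N$. Each $L$ contributes a finite, non-zero number of orbits, all of the same period.
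\end{lemma}

\begin{proof}
The form $\alpha$ is closed on every leaf and has positive integral over every closed orbit of $R$. A leaf containing a closed orbit is therefore periodic, and so compact. Conversely, a compact leaf $L\cong\T^{q}$ fibers over $\R^{q-1}/P$ with fiber $L\cap Y$, a finite and non-empty union of circles. By the homotopy exact sequence, each of these circles generates the kernel of $\pi_{*}:H_{1}(L)\rightarrow P$. So they have the same period.
\end{proof}

\subsection{Linear models near the boundary}

Let $T$ be a component of $\partial N$, with a collar fibered by regular tori $T_{s}$, where $s$ increases into $N$. Put
\begin{equation*}
\Lambda_{T}=\ker\big(\pi_{*}:H_{1}(T)\rightarrow P\big).
\end{equation*}
The map $(s,\pi)$ is a submersion on the collar. So the collar meets $Y$ in a finite, non-empty union of products of an interval with a closed surface. These surfaces are orientable and tangent to $R$, so they are $2$-tori. By the homotopy exact sequence, inclusion identifies the first homology of each with $\Lambda_{T}$. Write
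\begin{equation*}
a(s)=[\alpha|_{T_{s}}]\big|_{\Lambda_{T}}.
\end{equation*}

\begin{lemma}\label{Lemma:Collar}
Each component of the intersection of $Y$ with the collar has coordinates $(s,\varphi)$, with $\varphi\in\T^{2}$, in which $\alpha=a(s)\cdot d\varphi$. The point $a(s)$ moves with non-zero velocity along a straight line which misses the origin.
\end{lemma}

\begin{proof}
Let $X$ be the section of $\ker\alpha|_{Y}$ with $d\alpha(X,\ast)=ds$. As in Lemma \ref{Lemma:Tori}, the fields $R$ and $X$ commute and frame each $2$-torus. Their flows, starting from a transverse arc, give coordinates $(s,\varphi)$ in which both fields are constant on each torus. Write $R=v(s)\cdot\partial_{\varphi}$. Since $\alpha(R)=1$ and $\alpha(X)=0$, we have
\begin{equation*}
\alpha=a(s)\cdot d\varphi+k(s,\varphi)ds,\qquad a\cdot v=1.
\end{equation*}
The equation $d\alpha(R,\ast)=0$ reads $R(k)=a'\cdot v$. The right side is constant on each torus and the left side vanishes at a maximum of $k$, so both are zero. The linear flow of $R$ has no closed orbit in the collar, and so its orbits are dense in the tori. Thus $k=k(s)$. We remove this term by replacing $\varphi$ with $\varphi+\psi(s)$, where $a\cdot\psi'=k$.

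By Lemma \ref{Lemma:Tori}, the vector $a'(s)=[\eta_{s}]|_{\Lambda_{T}}$ is non-zero and of constant direction. The line it traces misses the origin because $a\cdot v=1$ and $a'\cdot v=0$.
\end{proof}

\subsection{Filling a slice}\label{Sec:Filling}

We now close up $Y$ by contact cuts \cite{Le01}. By Lemma \ref{Lemma:Collar}, there is a value $s_{0}$ in the interior of the collar for which $a(s_{0})$ is a real multiple of an integral class. Choose a basis $l,m$ of $\Lambda_{T}$ with
\begin{equation*}
a(s_{0})(l)=\tau>0,\qquad a(s_{0})(m)=0,\qquad [\eta_{s_{0}}](m)>0.
\end{equation*}
Use $u=a(s)(m)$ as a coordinate, and let $\varphi_{1},\varphi_{2}$ be the angles corresponding to $l,m$. On $\{s\geq s_{0}\}=\{u\geq 0\}$ we then have
\begin{equation}\label{Eq:Model}
\alpha=(\tau+\kappa u)d\varphi_{1}+u\,d\varphi_{2},\qquad R=\tau^{-1}(\partial_{\varphi_{1}}-\kappa\partial_{\varphi_{2}}),\qquad \kappa=\frac{[\eta_{s_{0}}](l)}{[\eta_{s_{0}}](m)}.
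\end{equation}
The number $\kappa$ is irrational by Lemma \ref{Lemma:Tori}(2).

Discard $\{u<0\}$ and collapse the $\varphi_{2}$ circles in $\{u=0\}$. Declare $(\sqrt{u/\pi},2\pi\varphi_{2})$ to be polar coordinates on a disk, where here $\pi$ denotes the number. The form \eqref{Eq:Model} extends smoothly over the resulting solid torus. It is contact there, since
\begin{equation*}
\alpha\wedge d\alpha=\tau\,d\varphi_{1}\wedge du\wedge d\varphi_{2}.
\end{equation*}
The core is an irrationally elliptic orbit of period $\tau$, with positively oriented meridian $m$ and longitude $l$. It is the only simple closed orbit in the solid torus.

Perform this operation at every component of $\partial Y$, using the same $s_{0}$ for components which lie in the same torus $T$. The result is a closed, connected contact $3$-manifold $\widehat{Y}$.

\begin{proof}[Proof of Proposition \ref{Prop:Count}]
The simple closed orbits of $\widehat{Y}$ are the new cores together with the orbits of Lemma \ref{Lemma:Orbits}. They fall into $b+c$ finite, non-empty families, one for each boundary torus and one for each compact leaf. Orbits in the same family have the same period. By Theorem \ref{Thm:ReebSummary} there are exactly two orbits, and their periods differ. Hence $b+c=2$ and each family has a single member. If $c=0$, all of the orbits are irrationally elliptic, and item (2) of that theorem is not needed.

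Suppose that $b=2$. The two orbits are then the new cores, and they are the cores of a genus one Heegaard splitting. So $Y\cong[0,1]\times\T^{2}$, and each boundary torus $T$ of $N$ meets $Y$ in exactly one end. The inclusion $T\rightarrow N$ is thus a map of bundles over $\R^{q-1}/P$ which is a homotopy equivalence on fibers. It is therefore a homotopy equivalence.
\end{proof}

\section{Transport of cohomology classes}\label{Sec:Transport}

Lemma \ref{Lemma:Tori} shows that across a tube, the class of a primitive of $\omega$ moves in the direction of the tori. We now show that a plateau with two boundary tori $T_{1},T_{2}$ behaves in the same way. Coorient $T_{1}$ into $N$ and $T_{2}$ out of $N$, and let $\eta_{1},\eta_{2}$ be cohomology classes representing their directions. When both inclusions are homotopy equivalences, we identify $H^{1}(T_{1})=H^{1}(N)=H^{1}(T_{2})$.

\subsection{Plateaus of contact type}

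\begin{prop}\label{Prop:ContactTransport}
Let $N$ be a plateau of contact type with two boundary tori. Then
\begin{equation*}
\eta_{1},\qquad \eta_{2},\qquad \Delta=[\alpha|_{T_{2}}]-[\alpha|_{T_{1}}]
\end{equation*}
are positive multiples of one another in $H^{1}(N)$.
\end{prop}

\begin{proof}
We first prove the statement after restriction to $\Lambda=H_{1}(Y)$, for an arbitrary slice $Y$. This lattice is identified with both $\Lambda_{T_{1}}$ and $\Lambda_{T_{2}}$. Use the notation of Section \ref{Sec:Filling} with a subscript $i$ at the end $T_{i}$. Let $\gamma_{i}$ be the core there, and let $a_{i}:\Lambda\rightarrow\R$ be the class $a(s_{0})$ at which we cut.

The complement of the cores in $\widehat{Y}$ has first homology $\Lambda$. Linking with $\gamma_{1}$ defines a homomorphism $\ell:\Lambda\rightarrow\Q$. By Theorem \ref{Thm:ReebSummary}(3),
\begin{equation*}
\ell(m_{1})=1,\qquad \ell(m_{2})=0,\qquad \ell(l_{2})=\lk(\gamma_{1},\gamma_{2})=\frac{1}{p}.
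\end{equation*}
Comparing values on the basis $l_{2},m_{2}$ gives
\begin{equation}\label{Eq:Linking}
a_{2}=p\tau_{2}\ell.
\end{equation}

By Equation \eqref{Eq:Model}, the Reeb flow near $\gamma_{1}$ coincides with its linearization, and its velocity is
\begin{equation*}
v_{1}=\tau_{1}^{-1}(l_{1}-\kappa_{1}m_{1})\in\Lambda\otimes\R.
\end{equation*}
So the Seifert rotation number of $\gamma_{1}$ is $\phi_{1}=\tau_{1}\ell(v_{1})$. Equation \eqref{Eq:Linking} and Theorem \ref{Thm:ReebSummary}(3) now give
\begin{equation*}
a_{2}(v_{1})=\frac{p\tau_{2}\phi_{1}}{\tau_{1}}=1=a_{1}(v_{1}).
\end{equation*}
The vector $v_{1}$ spans the kernel of $\eta_{1}$ in $\Lambda\otimes\R$. Hence $a_{2}-a_{1}=t\,\eta_{1}|_{\Lambda}$ for some $t\in\R$. Evaluating on $m_{1}$ gives $p\tau_{2}=t\,\eta_{1}(m_{1})$, so $t>0$.

The inward direction of $T_{2}$ is $-\eta_{2}$. Exchanging the two ends therefore shows that $a_{2}-a_{1}$ is also a positive multiple of $\eta_{2}|_{\Lambda}$. By Lemma \ref{Lemma:Tori}(4) applied to the discarded parts of the collars, $\Delta|_{\Lambda}$ is the sum of $a_{2}-a_{1}$ and positive multiples of $\eta_{1}|_{\Lambda}$ and $\eta_{2}|_{\Lambda}$. This proves the statement on $\Lambda$.

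Now we vary the slice. The plane $\Lambda\otimes\R\subset H_{1}(N;\R)\cong\R^{q+1}$ is the common kernel of the $q-1$ independent classes $[\theta'_{j}]$. All rational classes near an admissible one are admissible. So the planes which arise from slices are dense in a non-empty open subset of the Grassmannian of $2$-planes. The alternating forms $\eta_{1}\wedge\eta_{2}$ and $\eta_{1}\wedge\Delta$ vanish on all of these planes, and hence vanish identically. Thus $\eta_{2}$ and $\Delta$ are multiples of $\eta_{1}$. Restricting to one slice shows that the coefficients are positive.
\end{proof}

\subsection{Flat plateaus}

This subsection is needed only for Theorem \ref{Thm:Aperiodic}.

\begin{prop}\label{Prop:FlatTransport}
Let $N$ be a flat plateau containing no periodic leaf. Then one of the following holds.
\be
\item $N=M$ is a $\T^{2}$ bundle over $\T^{q}$.
\item $N$ has two boundary tori, their inclusions are homotopy equivalences, and $\R\eta_{1}=\R\eta_{2}$.
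\ee
\end{prop}

\begin{proof}
All $q$ of the forms $\lambda_{j}$ are closed on $N$. Approximating them by closed forms with rational periods, as in Section \ref{Sec:Slices}, gives a bundle $N\rightarrow\T^{q}$. Its fiber $S$ is a compact, connected surface transverse to $\F$, with area form $\omega|_{S}$. So $\F$ is the suspension of an area-preserving action of $\Z^{q}$ on $S$. The action is free because the leaves are simply connected. By Theorem \ref{Thm:Surfaces}(1), $S$ is a torus or an annulus. If it is a torus, we have (1).

Suppose that $S$ is an annulus, and orient its boundary circles $C_{1},C_{2}$ so that they are homologous. If some $h\in\Z^{q}$ exchanged them, it would reverse these orientations, since it preserves the orientation of $S$. As $h$ commutes with $h^{2}$, the rotation numbers of $h^{2}$ on the two circles would satisfy $\rho_{2}=-\rho_{1}$ in $\R/\Z$. Theorem \ref{Thm:Surfaces}(2) gives $\rho_{2}=\rho_{1}$. Then $\rho_{1}$ would be rational and $h^{2}$ would have a periodic point, which is impossible.

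So the action preserves each $C_{i}$, and $N$ has two boundary tori $T_{i}\supset C_{i}$. Their inclusions are homotopy equivalences on fibers, and hence are homotopy equivalences.

The universal cover of $N$ is $\widetilde{S}\times\R^{q}$, with leaves $\{x\}\times\R^{q}$. Each $\gamma\in\pi_{1}(N)$ acts on $\widetilde{S}$ as a lift of an element of $\Z^{q}$. The closed form of Lemma \ref{Lemma:Tori} representing $\eta_{i}$ has a primitive on $\widetilde{C}_{i}\times\R^{q}$. This primitive depends only on the first factor, where it is a coordinate, and $\gamma$ shifts it by $\eta_{i}(\gamma)$. So the translation number of $\gamma$ on $\widetilde{C}_{i}$ is $\eta_{i}(\gamma)/\eta_{i}(C_{i})$. The two translation numbers agree: this is clear if $\gamma$ covers the identity of $S$, and it is Theorem \ref{Thm:Surfaces}(2) otherwise. Hence $\eta_{1}$ and $\eta_{2}$ are proportional.
\end{proof}

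\section{Proofs of the main theorems and applications}\label{Sec:Applications}

\subsection{Closed chains}

Suppose that Assumptions \ref{Assump:Finite} hold. Outside of the bundle case, let $\Gamma$ be the finite, connected graph with a vertex for each plateau and an edge for each tube.

We say that $M$ is a \emph{closed chain} if we are in the bundle case, or if every plateau has two boundary tori and is covered by Proposition \ref{Prop:ContactTransport} or Proposition \ref{Prop:FlatTransport}(2). In the second situation $\Gamma$ is a cycle.

\begin{lemma}\label{Lemma:Chain}
A closed chain is homotopy equivalent to $\T^{q+2}$. If all of its plateaus are of contact type, then $\omega$ is not exact.
\end{lemma}

\begin{proof}
In the bundle case, cut along two fibers and treat the halves as tubes. In either case $M$ is a cyclic sequence of pieces, each having two boundary tori whose inclusions are homotopy equivalences. Coorient these tori coherently around the cycle and fix one of them, $T$. Then $M$ is homotopy equivalent to the mapping torus of a self-equivalence of $T$. Composing the identifications of cohomology around the cycle gives an automorphism $A$ of $H^{1}(T)$ which preserves $H^{1}(T;\Z)$.

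Passing across any piece preserves the line $\R\eta$ spanned by the direction, and changes the class of each $\lambda_{j}$ by an element of that line. For tubes this is Lemma \ref{Lemma:Tori}. For a plateau of contact type it follows from Proposition \ref{Prop:ContactTransport}, because $\lambda_{j}-f_{j}\alpha$ is closed there. For a flat plateau it follows from Proposition \ref{Prop:FlatTransport}, because $\lambda_{j}$ is closed. Consequently
\begin{equation*}
A\eta\in\R\eta,\qquad A[\lambda_{j}|_{T}]-[\lambda_{j}|_{T}]\in\R\eta.
\end{equation*}
By Lemma \ref{Lemma:Tori}(1), the image of $A-\Id$ lies in $\R\eta$. But $A-\Id$ sends integral classes to integral classes, and the only integral class in $\R\eta$ is zero. So $A=\Id$, and $M$ is homotopy equivalent to $\T^{q+2}$.

Now suppose that all plateaus are of contact type and that $\omega=d\beta$. Passing across any piece then preserves the ray $\R_{>0}\eta$ and increases the class of $\beta$ by an element of that ray. This follows from Lemma \ref{Lemma:Tori} for tubes, and from Proposition \ref{Prop:ContactTransport} for plateaus, where $\beta-\alpha$ is closed. Summing around the cycle gives
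\begin{equation*}
[\beta|_{T}]-A[\beta|_{T}]\in\R_{>0}\eta,
\end{equation*}
which contradicts $A=\Id$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems \ref{Thm:Main} and \ref{Thm:Exact}]
Let $\omega$ be exact, and suppose first that Assumptions \ref{Assump:Finite} hold. Lemma \ref{Lemma:Chain} excludes the bundle case. By Lemma \ref{Lemma:Types} every plateau is of contact type. By Proposition \ref{Prop:Count}, every vertex of $\Gamma$ has valence $b\leq 2$, and the corresponding plateau contains exactly $2-b$ compact leaves. So $\Gamma$ is a cycle or a path, where a single vertex counts as a path. Lemma \ref{Lemma:Chain} excludes a cycle. The number of periodic leaves is therefore
\begin{equation*}
\sum_{\text{vertices}}(2-b)=2\chi(\Gamma)=2.
\end{equation*}
This proves the second conclusion, and in particular rules out the absence of periodic leaves.

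If Assumptions \ref{Assump:Finite} fail, then either there are infinitely many periodic leaves or there is a non-compact periodic leaf $L$. An orbit of $\R^{q}$ which is closed as a subset of $M$ is compact, so the closure of $L$ contains another leaf. The isotropy group of $L$ fixes this closure pointwise, so the other leaf is periodic too. This proves the first conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Aperiodic}]
Assumptions \ref{Assump:Finite} hold, with no compact leaves. Suppose that $M$ is not a $\T^{2}$ bundle over $\T^{q}$. Every plateau of contact type has two boundary tori by Proposition \ref{Prop:Count}. Every other plateau is flat and satisfies Proposition \ref{Prop:FlatTransport}(2). So $M$ is a closed chain, and Lemma \ref{Lemma:Chain} applies.
\end{proof}

\subsection{Coisotropic submanifolds and abelian actions}

Bolle \cite{Bo98} and Ginzburg \cite{Gi07} found non-contractible loops in the characteristic leaves of stable coisotropic submanifolds, under hypotheses such as displaceability. When the characteristic foliation has codimension two, displaceability is not needed.

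\begin{cor}
Let $M$ be a closed, connected, stable coisotropic submanifold of codimension $q$ in an exact symplectic manifold of dimension $2q+2$. Then at least two leaves of its characteristic foliation are not simply connected.
\end{cor}

\begin{proof}
The symplectic form restricts to an exact form of rank two on $M$, and stability of $M$ is the condition \eqref{Eq:Stable}. Apply Theorem \ref{Thm:Exact}.
\end{proof}

\begin{cor}
Suppose that $\R^{q}$ acts freely on a closed, connected $(q+2)$-manifold $M$, preserving a volume form $\mu$ and a plane field $\xi$ transverse to the orbits. Then $M$ is homotopy equivalent to $\T^{q+2}$ or is a $\T^{2}$ bundle over $\T^{q}$.
\end{cor}

\begin{proof}
Let $R_{1},\dots,R_{q}$ generate the action. They commute and preserve $\mu$, so $\omega=\mu(R_{1},\dots,R_{q},\ast,\ast)$ is closed. Define $\lambda_{j}$ by $\lambda_{j}|_{\xi}=0$ and $\lambda_{j}(R_{i})=\delta_{i,j}$. These forms are invariant, so $d\lambda_{j}(R_{i},\ast)=0$ and they stabilize $\omega$. Apply Theorem \ref{Thm:Aperiodic}.
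\end{proof}

\subsection{Examples}

The first example shows that the slicing of Section \ref{Sec:Slices} cannot in general be performed on all of $M$ at once.

\begin{ex}\label{Ex:NonUniform}
Let $M$ be the quotient of $\T^{3}\times\R$ by $(x,y,z,t)\mapsto(x,y,z-x,t+2\pi)$. Put $\rho(t)=1-\frac{1}{\pi}\sin t$, and choose $h_{1},h_{2}$ with $(h_{1}',h_{2}')=\rho(t)(-\sin t,\cos t)$. Over one period $(h_{1},h_{2})$ increases by $(1,0)$, so the forms
\begin{equation*}
\lambda_{1}=\cos t\,dx+\sin t\,dy,\qquad \lambda_{2}=dz+h_{1}dx+h_{2}dy
\end{equation*}
descend to $M$. They are a $2$-contact structure with $d\lambda_{2}=\rho\,d\lambda_{1}$. The leaves lie in the tori of constant $t$, where they are defined by $\eta=-\sin t\,dx+\cos t\,dy$.

Any closed $1$-form on $M$ can be written $\theta=c_{1}dx+c_{2}dy+c_{3}dt+dg$ with constants $c_{i}$. Choose $t$ for which $c_{1}dx+c_{2}dy$ is a multiple of $\eta$. Then $\theta$ vanishes on $T\F$ at a maximum of $g$ on that torus. In particular $\F$ is not the foliation of any uniform $2$-contact structure.
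\end{ex}

The second example shows that Theorem \ref{Thm:Aperiodic} must allow manifolds other than homotopy tori, for every $q$.

\begin{ex}
Let $1,c_{1},\dots,c_{q}$ be rationally independent. The maps
\begin{equation*}
(x,y)\mapsto(x+c_{1},y+x),\qquad (x,y)\mapsto(x,y+c_{j}),\quad 2\leq j\leq q
\end{equation*}
generate a free, area-preserving action of $\Z^{q}$ on $\T^{2}$. Its suspension is a $\T^{2}$ bundle over $\T^{q}$ with non-abelian fundamental group. The form $\omega=dx\wedge dy$ is stabilized by the coordinate forms of the base and has no periodic leaf.
\end{ex}

\end{document}
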